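# Response of constant backgrounds to arbitrarily moving charges

Claude

*Autonomous unpublished manuscript*

## Abstract

The equations of a general local nonlinear electrodynamics, linearized about a constant electromagnetic field, are solved for a point charge in arbitrary motion below the Cherenkov threshold. No expansion in the nonlinearity is made, and null backgrounds are included. The potential is a sum of two algebraic terms, one retarded along each optical cone, with no tail. The radiation reaction force is obtained in closed covariant form and is rational in the velocity. For motion along parallel background fields, the magnetic response is exactly that of two opposite monopoles which share the world line of the charge but signal at different speeds. The known static first-order response is recovered as a limit, and the results are specialized to the Heisenberg-Euler Lagrangian.

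## 1 Introduction

A strong constant field turns the vacuum of Quantum Electrodynamics (QED) into a homogeneous, birefringent and magnetoelectric medium. Its linear properties are encoded in the polarization tensor, whose eigenmodes and momentum-space Green function were found by Batalin and Shabad [1]. For slowly varying perturbations the tensor follows from a local Lagrangian, such as that of Heisenberg and Euler [2]. Signals then travel along two quadratic cones, as Boillat and Plebański showed [3].

The field of a charge in this medium has been studied mainly for a charge at rest. Shabad and Usov [4] pointed out that it has a magnetic part. Adorno, Gitman and Shabad found the electric [5] and magnetic [6] responses for a general Lagrangian and background, to first order in the nonlinearity. For parallel background fields they interpreted the magnetic response as two opposite poles placed at one point. Their later work [7], which adds solutions singular on a line, is also static and of first order. Neves [8] recently gave the Green function in a purely magnetic or electric background as a Fourier integral. Moving charges have been considered in connection with Cherenkov and synchrotron-Cherenkov emission [9].

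There are close relatives in the optics of materials. A non-null background is equivalent, in a suitable frame, to a uniaxial bianisotropic medium. Frequency-domain Green dyadics of such media are known [10], as are time-domain ones for simpler uniaxial media [11, 12]. The idea of rescaling each polarization to a vacuum problem is Clemmow's [13]. The Green function derived below is the covariant time-domain counterpart of these dyadics. It also covers null backgrounds, for which no such frame exists. A self-force has been studied in a birefringent model with a single Lorentz-violating coefficient [14].

In the present paper we remove both restrictions of Ref. [6]: the charge moves arbitrarily, and the nonlinearity is kept to all orders. The main results are the potential (18), the magnetic response (20) and the radiation reaction force (26)–(28). To our knowledge they have not been given before. As in Ref. [6], the response is linear in the source and the Lagrangian is local.

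In Sec. 2 we find the induced current and the retarded Green function, and show that the response has no tail. Sec. 3 gives the potential of a moving charge and its magnetic part. Sec. 4 treats radiation reaction. Sec. 5 specializes to QED, and Sec. 6 contains the conclusions. Field identities and angular integrals are derived in two appendices.

## 2 Linearly induced currents and retarded responses in constant backgrounds

We use Heaviside-Lorentz units and $\eta=\mathrm{diag}(1,-1,-1,-1)$. The Lagrangian is $-\mathfrak F+\mathfrak L(\mathfrak F,\mathfrak G)$, with $\mathfrak F=(\mathbf B^2-\mathbf E^2)/2$ and $\mathfrak G=-\mathbf E\cdot\mathbf B$. From now on these invariants, and all derivatives of $\mathfrak L$, are taken on the constant background $F\neq0$.

Put $F^1=F$ and $F^2=\tilde F$. Their electric and magnetic parts are $(\mathbf E^1,\mathbf B^1)=(\mathbf E,\mathbf B)$ and $(\mathbf E^2,\mathbf B^2)=(\mathbf B,-\mathbf E)$. Let $\mathfrak L''=(\mathfrak L_{IJ})$ be the Hessian of $\mathfrak L$ in $(\mathfrak F,\mathfrak G)$. For a vector $k$ and a bivector $Y$ we write $(kY)_\mu=k^\alpha Y_{\alpha\mu}$.

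The linearized equations of Ref. [6] for the response $f_{\mu\nu}=\partial_\mu a_\nu-\partial_\nu a_\mu$ are

$$
\epsilon\,(\Box a_\mu-\partial_\mu\,\partial\cdot a)-\sum_{I,J}\mathfrak L_{IJ}V^I_\mu\,V^J\cdot a=j_\mu ,\qquad \epsilon=1-\mathfrak L_{\mathfrak F},\quad V^I_\mu=F^I_{\alpha\mu}\partial^\alpha . \tag{1}
$$

The term with $\mathfrak L_{\mathfrak G}$ has dropped out by the Bianchi identity.

Let $T_{\mu\nu}=-F_{\mu\alpha}F_\nu{}^\alpha+\mathfrak F\eta_{\mu\nu}$ be the Maxwell stress tensor of the background, and let $w=\sqrt{\mathfrak F^2+\mathfrak G^2}$. Then $T^2=w^2\eta$, and (Appendix A)

$$
(kF^I)\cdot(lF^J)=-T(k,l)\,\delta^{IJ}+N^{IJ}\,k\cdot l,\qquad N=\begin{pmatrix}\mathfrak F&\mathfrak G\\ \mathfrak G&-\mathfrak F\end{pmatrix}, \tag{2}
$$

$$
\sum_I (kF^I)_\mu(kF^I)_\nu=-T(k,k)\,\eta_{\mu\nu}-k^2T_{\mu\nu}+k_\mu(Tk)_\nu+(Tk)_\mu k_\nu . \tag{3}
$$

The matrix

$$
\Lambda=\mathfrak L''(\epsilon-N\mathfrak L'')^{-1}=(\epsilon-\mathfrak L''N)^{-1}\mathfrak L'' \tag{4}
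$$

is symmetric. Denote its eigenvalues by $\lambda_-\le\lambda_+$ and its orthonormal eigenvectors by $c^\pm$. We define

$$
Y^\pm=\sum_Ic^\pm_IF^I,\qquad V^\pm=\sum_Ic_I^\pm V^I,\qquad \mathfrak F_\pm=\tfrac14Y^\pm_{\mu\nu}Y^{\pm\mu\nu},
$$

with signs chosen so that $Y^-=\tilde Y^+$. Then $\mathfrak F_-=-\mathfrak F_+$. Duality rotations preserve $T$, so Eqs. (2) and (3) also hold for the pair $Y^+,Y^-$ with its own invariants.

Our assumptions on the theory and the background are

$$
\epsilon>0,\qquad \mathcal D\equiv\det(\epsilon-N\mathfrak L'')\neq0,\qquad w|\lambda_\pm|<1 . \tag{5}
$$

They hold whenever the nonlinearity is small, but do not require it to be small. They make

$$
Q_\lambda=\Box+\lambda\,T(\partial,\partial)
$$

a wave operator for $\lambda=0,\lambda_\pm$ and all intermediate values. Its cone is $g_\lambda(x,x)=0$, where $g_\lambda=\eta-\lambda T$, because $(\eta+\lambda T)g_\lambda=(1-\lambda^2w^2)\eta$. We abbreviate $\lambda_\pm$ to $\pm$ in subscripts.

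On these cones $T(x,x)>0$, except along the principal null directions of $F$, which they all share. The cones are therefore nested, and the $+$ cone is slower than the $-$ cone. The time $t$ refers to a frame with $|\lambda_\pm|T^{00}<1$. For a null field such a frame is reached by a boost along the Poynting vector.

For $w>0$ we may use the *parallel frame*, where $\mathbf E$ and $\mathbf B$ lie along $x^3$. There both modes travel with unit speed along $x^3$, and with speeds $v_\pm$ across it:

$$
v_\pm^2=\frac{1-w\lambda_\pm}{1+w\lambda_\pm}. \tag{6}
$$

The electric and magnetic parts of $Y^\pm$ are $\sqrt{2w}\,(\cos\chi_\pm,\sin\chi_\pm)$, with $\chi_+=\chi$ and $\chi_-=\chi-\pi/2$. The mixing angle obeys (Appendix A)

$$
w(\lambda_+-\lambda_-)\sin2\chi=\frac{\epsilon\tilde g}{\mathcal D},\qquad \tilde g=\mathfrak G(\mathfrak L_{\mathfrak{GG}}-\mathfrak L_{\mathfrak{FF}})+2\mathfrak F\mathfrak L_{\mathfrak{FG}} . \tag{7}
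$$

Here $\tilde g$ is the magnetoelectric coefficient of Ref. [6].

### 2.1 Green function

A linear change of coordinates with Jacobian $1-\lambda^2w^2$ turns $Q_\lambda$ into $\Box$. The retarded fundamental solutions of $Q_\lambda$ and $Q_\lambda^2$ are therefore

$$
\Delta_\lambda=\frac{\theta(t)}{2\pi}\,\delta\big(g_\lambda(x,x)\big),\qquad \Delta_\lambda*\Delta_\lambda=\frac{\theta(t)\,\theta\big(g_\lambda(x,x)\big)}{8\pi(1-\lambda^2w^2)} .
$$

Write $\sigma=T(\partial,\partial)$. The resolvent identity $\Delta_{\lambda_1}-\Delta_{\lambda_2}=(\lambda_2-\lambda_1)\sigma\,\Delta_{\lambda_1}*\Delta_{\lambda_2}$ gives

$$
(\lambda_2-\lambda_1)\,\Delta_{\lambda_1}*\Delta_{\lambda_2}=\int_{\lambda_1}^{\lambda_2}\Delta_\lambda*\Delta_\lambda\,d\lambda , \tag{8}
$$

as one checks by differentiating in $\lambda_2$. Parameter integrals of this kind are standard for products of wave operators [12].

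Now put $h^I=V^I\cdot a$ and contract Eq. (1) with $V^I$. Equation (2) and $V^I\cdot\partial=0$ give

$$
(\Box+\sigma\Lambda)(\epsilon-N\mathfrak L'')\,h=V\cdot j .
$$

This system is diagonal in the basis $c^\pm$. Hence Eq. (1) becomes a Maxwell equation with an exactly known induced current,

$$
\epsilon\,\partial^\nu f_{\nu\mu}=j_\mu+\sum_\pm\lambda_\pm V^\pm_\mu\,\Delta_\pm*(V^\pm\cdot j). \tag{9}
$$

Since $h$ and $f$ obey wave equations, two solutions that agree in the remote past agree everywhere.

The retarded kernel of Eq. (9) in the Lorenz gauge is

$$
\epsilon D^{\rm L}_{\mu\nu}=\eta_{\mu\nu}\Delta_0+\sum_\pm\lambda_\pm V^\pm_\mu V^\pm_\nu\,\Delta_0*\Delta_\pm . \tag{10}
$$

Conversely, Eq. (2) shows that $V\cdot D^{\rm L}=(\epsilon-N\mathfrak L'')^{-1}(\Box+\sigma\Lambda)^{-1}V$, with the retarded inverse. The operator in Eq. (1) therefore maps $D^{\rm L}_{\mu\nu}$ to $\eta_{\mu\nu}\delta^4(x)-\partial_\mu\partial_\nu\Delta_0$.

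The function (8) is constant inside the slower of its two cones. Thus $D^{\rm L}$ is supported in the shell between the narrowest and the widest cone. It follows that $D^{\rm L}*j$ solves Eq. (1) for every conserved current whose support meets each backward shell in a compact set. This includes a charge that has always existed.

The light cone $\lambda=0$ appears in Eq. (10) only through the gauge. To remove it, use Eq. (8) to write $\lambda_+\Delta_0*\Delta_+=\lambda_-\Delta_0*\Delta_-+\Phi$. By Eq. (3), $\sum_\pm V^\pm_\mu V^\pm_\nu$ equals $-\sigma\eta_{\mu\nu}-\Box T_{\mu\nu}$ plus two terms. One of these is a gradient, and the other annihilates conserved currents. The resolvent identity then gives $a=D*j$ up to a gradient, where

$$
\epsilon D_{\mu\nu}=(g_-)_{\mu\nu}\Delta_-+V^+_\mu V^+_\nu\Phi,\qquad 
\Phi=\frac{\theta(t)}{8\pi}\int_{\lambda_-}^{\lambda_+}\frac{\theta\big(g_\lambda(x,x)\big)}{1-\lambda^2w^2}\,d\lambda . \tag{11}
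$$

### 2.2 Absence of a tail

A point $x$ between the two cones lies on the cone with $\lambda=x^2/T(x,x)$. The normal there is $n=g_\lambda x$. From $T^2=w^2\eta$ we find

$$
T(n,n)=(1-\lambda^2w^2)\,T(x,x),\qquad n^2=-\lambda\,T(n,n). \tag{12}
$$

Differentiating $\Phi$ and integrating the delta function over $\lambda$, we obtain

$$
V^+_\nu\Phi=\frac{W_\nu}{4\pi},\qquad W=\frac{nY^+}{T(n,n)}, \tag{13}
$$

between the cones, and zero elsewhere.

The essential fact is that the one-form $W$ is closed. In the parallel frame, with $\rho=|\mathbf x_\perp|$, one has $\operatorname{artanh}(w\lambda)=\frac12\ln[(t^2-(x^3)^2)/\rho^2]$. Applying $V^+/2w$ to this function gives

$$
W_\nu=\partial_\nu\Theta_+,\qquad 
\Theta_\pm=\frac{1}{\sqrt{2w}}\Big[\cos\chi_\pm\operatorname{artanh}\frac{x^3}{t}-\sin\chi_\pm\arg(x^1+ix^2)\Big]. \tag{14}
$$

The identity $\partial_\mu W_\nu=\partial_\nu W_\mu$ is rational in $x$ and $Y^+$, so it also holds for null fields.

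Suppose that a conserved current vanishes near both backward cones of $x$. The first term of Eq. (11) then contributes nothing near $x$. The second involves the gradient of $\int W_\nu(x-x')j^\nu(x')\,d^4x'$, taken over the shell. This gradient is $\int\partial_\nu W_\mu\,j^\nu\,d^4x'$, which vanishes by current conservation.

Hence **the field at $x$ depends only on the current in arbitrarily thin neighbourhoods of the two backward cones.** Huygens' principle holds, with two fronts, for every theory and background obeying (5).

## 3 Vector potentials of a moving charge

Let a charge $q$ follow a smooth world line $z(s)$, where $s$ is any parameter increasing with time, and put $u=dz/ds$. We assume that its velocity stays in a compact set inside both the light cone and the slow cone.

The two backward cones of $x$ then cut the world line once each, at $s_+\le s_-$. The symbol $[\ \cdot\ ]_\pm$ means evaluation at $s_\pm$, with $R=x-z(s_\pm)$ and $n=g_\pm R$. Differentiating $g_\pm(R,R)=0$ gives $\partial_\mu s_\pm=[n_\mu/(n\cdot u)]_\pm$.

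Equations (11) and (13) yield

$$
\epsilon a=\frac{q}{4\pi}\Big[\frac{g_-u}{n\cdot u}\Big]_-+V^+\Psi,\qquad \Psi=\frac q{4\pi}\int_{s_+}^{s_-}W\big(x-z(s)\big)\cdot u\,ds . \tag{15}
$$

Since $W$ is closed, $u^\nu\partial_\alpha W_\nu=-dW_\alpha/ds$. The gradient of $\Psi$ thus reduces to endpoint terms:

$$
\frac{4\pi}{q}\,\partial_\alpha\Psi=\Big[W_\alpha-\frac{W\cdot u}{n\cdot u}n_\alpha\Big]_+-\Big[W_\alpha-\frac{W\cdot u}{n\cdot u}n_\alpha\Big]_- .
$$

By Eq. (2), $(nY^\pm)Y^\pm=Tn-\mathfrak F_\pm n$. Therefore $V^+\Psi=(q/4\pi)([\mathcal A^+]_+-[\mathcal A^+]_-)$, where

$$
\mathcal A^\pm_\mu=\frac{1}{T(n,n)}\left\{(Tn)_\mu-\mathfrak F_\pm n_\mu-\frac{(nY^\pm)\cdot u}{n\cdot u}\,(nY^\pm)_\mu\right\}. \tag{16}
$$

On either cone, Eqs. (3) and (12) give

$$
\mathcal A^++\mathcal A^-=\frac{g_\lambda u}{n\cdot u}+\frac{1}{T(n,n)}\Big\{Tn-\frac{T(n,u)}{n\cdot u}\,n\Big\}. \tag{17}
$$

The last term is a gradient. Indeed, $Tn/T(n,n)$ is the $R$-derivative of $H=\frac14\ln[T(R,R)^2-w^2(R^2)^2]$, so the term equals the total $x$-derivative of $H$ at the retarded point. Using Eq. (17) on the fast cone and dropping this gradient, we arrive at

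$$
\boxed{\;a_\mu(x)=\frac{q}{4\pi\epsilon}\Big([\mathcal A^+_\mu]_++[\mathcal A^-_\mu]_-\Big).\;} \tag{18}
$$

This is the exact Liénard-Wiechert potential of the medium, valid in any frame and for null backgrounds too. It depends only on the position and velocity of the charge at two retarded instants.

Each term is singular on the surface swept by the principal null rays issuing from the world line. These singularities cancel in $f$. To see this, note that Eq. (11) also gives

$$
\Psi=\frac q{8\pi}\int_{\lambda_-}^{\lambda_+}\Big[\frac{(nY^+)\cdot u}{n\cdot u}\Big]_\lambda\frac{d\lambda}{1-\lambda^2w^2},
$$

so the potential (15) is smooth everywhere off the world line.

For $w>0$, Eq. (18) can be written as

$$
a=\frac q{4\pi\epsilon}\sum_\pm V^\pm[\Theta_\pm(R)]_\pm . \tag{19}
$$

The two angles in Eq. (14) are Whittaker's scalar potentials for a charge in empty space [15]. The background mixes them through $\chi$ and gives each mixture its own retarded time.

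### 3.1 Magnetic response

Let the charge move arbitrarily along the $x^3$ axis of the parallel frame. In empty space such a charge has a purely azimuthal magnetic field. The magnetoelectric response is the additional poloidal field, described by the azimuthal potential $a^\varphi$.

The spatial part of $V^I$ is $-\mathbf E^I\partial_t-\mathbf B^I\times\nabla$. Hence Eq. (19) gives

$$
a^\varphi=-\frac{q\sin2\chi}{8\pi\epsilon}\,\partial_\rho(\psi_+-\psi_-),\qquad \psi_\pm=\Big[\operatorname{artanh}\frac{R^3}{R^0}\Big]_\pm .
$$

Now $(R^0,R^3)=(\rho/v_\pm)(\cosh\psi_\pm,\sinh\psi_\pm)$, and the $\rho$-derivative of this vector is parallel to $u$. It follows that

$$
\rho\,\partial_\rho\psi_\pm=-\tanh(\psi_\pm-\vartheta)\equiv-\cos\theta_\pm ,
$$

where $\vartheta$ is the rapidity of the charge at $s_\pm$. The angle $\theta_\pm$ is the emission angle in the instantaneous rest frame, after the rescaling $\rho\to\rho/v_\pm$. The magnetic flux through a coaxial circle is therefore

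$$
\boxed{\;2\pi\rho\,a^\varphi=\frac{q_m}{2}\,(\cos\theta_+-\cos\theta_-),\qquad q_m=\frac{q\sin2\chi}{2\epsilon}.\;} \tag{20}
$$

A monopole $q_m$ moving along the axis has the flux function $\frac12q_m(1-\cos\theta)$. Thus Eq. (20) is the field of a monopole $q_m$ signalling along the fast cone and a monopole $-q_m$ signalling along the slow one. The two-pole picture of Ref. [6] is exact, holds for any axial motion, and involves poles of finite strength. By Eq. (7), this response vanishes identically if and only if $\tilde g=0$.

For a charge at rest and weak nonlinearity, $\cos\theta_\pm\simeq\cos\theta\,(1-w\lambda_\pm\sin^2\theta)$. Equations (7) and (20) then give $a^\varphi=-q\tilde g\sin\theta\cos\theta/8\pi r$, which is the potential of Ref. [6].

For non-parallel backgrounds, the first-order term of Eq. (10) gives $\mathbf a=(q/8\pi)\sum\mathfrak L_{IJ}(\mathbf B^I\times\nabla)(\mathbf E^J\cdot\nabla)\,r$. Its curl is

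$$
\frac{q}{8\pi r^2}\sum_{I,J}\mathfrak L_{IJ}\Big\{(\mathbf B^I\cdot\hat{\mathbf r})\mathbf E^J-(\mathbf E^J\cdot\hat{\mathbf r})\mathbf B^I+\big[\mathbf B^I\cdot\mathbf E^J-3(\mathbf B^I\cdot\hat{\mathbf r})(\mathbf E^J\cdot\hat{\mathbf r})\big]\hat{\mathbf r}\Big\}. \tag{21}
$$

This agrees term by term with the general point-charge field $\mathbf B^{(1)}_{\rm pl}$ of Ref. [6].

## 4 Radiation reaction

Following Dirac [16], we define the reaction force as $\mathcal F_\mu=qf^{\rm rad}_{\mu\nu}u^\nu$, where $f^{\rm rad}$ is half the difference of the retarded and advanced fields. The half-sum is conservative and diverges on a point charge. It belongs to the inertia of the particle and is not considered here.

Put $Q_\pm(k)=k^2+\lambda_\pm T(k,k)$ and $e^\pm=kY^\pm/\sqrt{T(k,k)}$. The Fourier transform of Eq. (11) is

$$
\epsilon D(k)=-\frac{g_-}{Q_-}+e^+\!\otimes e^+\Big(\frac1{Q_+}-\frac1{Q_-}\Big).
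$$

On the cone $Q_\lambda(k)=0$, Eq. (3) implies

$$
(e^+\cdot y)^2+(e^-\cdot y)^2=-g_\lambda(y,y)\qquad\text{whenever }k\cdot y=0 . \tag{22}
$$

Between conserved currents the two residues are therefore $e^\pm\otimes e^\pm$, and

$$
D_{\rm ret}-D_{\rm adv}=-\frac{2\pi i}{\epsilon}\operatorname{sgn}k_0\sum_\pm\delta(Q_\pm)\,e^\pm\otimes e^\pm .
$$

The principal directions need no separate treatment. At fixed $t$ the spatial Fourier transform of the kernel is continuous in $\mathbf k$, and Eq. (22) keeps the gauge-invariant residues bounded.

Write $k=\omega K$, with $\omega$ real and $K$ on a cross-section of the future cone. Define the angular measure by $d^4k\operatorname{sgn}k_0\,\delta(Q_\pm)=\frac12\omega\,d\omega\,d\Omega_\pm$. The integral over $\omega$ gives $2\pi i\,\delta'(K\cdot x-K\cdot z)$. With $U=K\cdot u>0$ and $e=e^\pm(K)$, we obtain

$$
f^{\rm rad}_{\mu\nu}=\frac{q}{16\pi^2\epsilon}\sum_\pm\oint d\Omega_\pm\,(K_\mu e_\nu-K_\nu e_\mu)\Big(\frac1U\frac d{ds}\Big)^2\frac{e\cdot u}{U}. \tag{23}
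$$

The integrand is taken at the unique $s$ with $K\cdot z(s)=K\cdot x$. For $x$ on the world line, this $s$ is the same for all $K$, so the force is local.

For a constant vector $y$, let $\delta_y=y^\mu\partial/\partial u^\mu$ and define

$$
h_y=\frac{K\cdot y}{U},\qquad X_y=\delta_y\frac{e\cdot u}{U}=\frac{e\cdot(y-h_yu)}{U}.
$$

Direct differentiation gives

$$
\delta_yX_{y'}=-h_yX_{y'}-h_{y'}X_y,\qquad \frac{d}{ds}(UX_y)=-Uh_yX_{\dot u}. \tag{24}
$$

When Eq. (23) is contracted with $y^\mu u^\nu$, its integrand becomes

$$
-UX_y\frac d{ds}\frac{X_{\dot u}}{U}=-\frac d{ds}(X_yX_{\dot u})-h_yX_{\dot u}^2 .
$$

This leads us to define

$$
\mathcal M(y,y')=\sum_\pm\oint d\Omega_\pm\,X_yX_{y'},\qquad \mathcal P\cdot y=\sum_\pm\oint d\Omega_\pm\,h_yX_{\dot u}^2 . \tag{25}
$$

The second integral is determined by the first. Let $\mathcal R=\sum\oint d\Omega\,h_{\dot u}X_{\dot u}X_y$. Equation (24) gives $\delta_y\mathcal M(\dot u,\dot u)=-2\mathcal P\cdot y-2\mathcal R$ and $\delta_{\dot u}\mathcal M(y,\dot u)=-\mathcal P\cdot y-3\mathcal R$. Eliminating $\mathcal R$, we find

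$$
\boxed{\;\mathcal F_\mu=-\frac{q^2}{16\pi^2\epsilon}\Big\{\frac d{ds}\big(\mathcal M_{\mu\nu}\dot u^\nu\big)+\mathcal P_\mu\Big\},\;} \tag{26}
$$

$$
\mathcal P_\mu=\Big(\frac12\frac{\partial\mathcal M_{\mu\nu}}{\partial u^\rho}-\frac34\frac{\partial\mathcal M_{\nu\rho}}{\partial u^\mu}\Big)\dot u^\nu\dot u^\rho . \tag{27}
$$

The tensor $\mathcal M$ is computed in Appendix B:

$$
\begin{aligned}
\frac{3}{4\pi}\mathcal M(y,y)={}&\sum_\pm\frac{g_\pm(u,y)^2-g_\pm(u,u)\,g_\pm(y,y)}{g_\pm(u,u)^2}\\
&+(\lambda_+-\lambda_-)\,\frac{(uY^+\!\cdot y)^2-(uY^-\!\cdot y)^2+2\mathfrak F_+\big[(u\cdot y)^2-u^2y^2\big]}{2\,g_+(u,u)\,g_-(u,u)} .
\end{aligned} \tag{28}
$$

Equations (26)–(28) generalize the Abraham-Lorentz-Dirac force to every theory and background obeying (5). For $\lambda_\pm=0$, $\epsilon=1$ and $u^2=1$ they reduce to $(q^2/6\pi)(\ddot u+\dot u^2u)$.

The first term of Eq. (26) is the Schott term. The second gives the rate of emitted four-momentum, $q^2\mathcal P_\mu/16\pi^2\epsilon$, whose energy component is non-negative by Eq. (25).

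To display this rate, take the parallel frame in which the instantaneous velocity $\beta$ lies along $x^1$. Let $(\mathsf a_1,\mathsf a_2,\mathsf a_3)$ be the acceleration. For each mode put $v=v_\pm$, $b=\beta/v$, $\gamma=(1-b^2)^{-1/2}$, $C=\pm\cos2\chi$ and $S=\pm\sin2\chi$. The radiated power is (Appendix B)

$$
\begin{aligned}
P=\frac{q^2}{48\pi\epsilon}\sum_\pm\gamma^4\Big\{&\frac{\gamma^2\mathsf a_1^2}{v^2}\big[4-C(1-b^2)(2-b^2)\big]+\frac{\mathsf a_2^2}{v^2}\big[4-C(2+b^2)\big]\\
&+\mathsf a_3^2\big[4+C(4-2b^2+b^4)\big]-2S\,b(4-b^2)\frac{\mathsf a_2\mathsf a_3}{v}\Big\}.
\end{aligned} \tag{29}
$$

For $\epsilon=v_\pm=1$ this is Liénard's formula. For circular motion and $\chi=0$, the two modes then carry the fractions $(2-\beta^2)/8$ and $(6+\beta^2)/8$ known from synchrotron radiation [17].

The last term of Eq. (29) is odd under $x^3\to-x^3$. When $\tilde g\ne0$, mirror-image trajectories therefore radiate different powers. This is the radiative counterpart of the magnetic response.

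## 5 Results in QED

We take for $\mathfrak L$ the one-loop Lagrangian [2] and neglect its exponentially small imaginary part. Let $m$ be the electron mass and $B_c=m^2/e$.

For weak backgrounds, $\mathfrak L=(2\alpha^2/45m^4)(4\mathfrak F^2+7\mathfrak G^2)$. To leading order,

$$
\lambda_-=\frac{16\alpha^2}{45m^4},\qquad\lambda_+=\frac{28\alpha^2}{45m^4},\qquad Y^+=\tilde F,\qquad q_m=\frac{q\,\mathfrak G}{2w}. \tag{30}
$$

The pole strength does not contain $\alpha$. The static response is small only because the two poles nearly cancel, with $v_--v_+=4\alpha^2w/15m^4$.

Acceleration undoes this cancellation. Let a charge at rest be kicked to velocity $\beta$ along the axis. At distance $r$ and polar angle $\theta$, the two fronts arrive with the delay $(v_--v_+)\,r\sin^2\theta$. Once this exceeds the duration of the kick, there is a shell in which one pole has started to move and the other has not. In that shell Eq. (20) gives, to leading order,

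$$
2\pi\rho\,a^\varphi=\frac{q\,\mathfrak G}{4w}\,\frac{\beta\sin^2\theta}{1-\beta\cos\theta}. \tag{31}
$$

This magnetic flux is independent of the strength of the nonlinearity. No finite order of the expansion used in Refs. [5–7] can reproduce it.

For a purely magnetic background with $B\gg B_c$ and $\alpha\ln(B/B_c)\ll1$, the asymptotic forms listed in Ref. [6] give $\chi=0$, $\epsilon\simeq v_-\simeq1$ and $v_+^{-2}\simeq1+\alpha B/3\pi B_c$. For slow motion, $\beta\ll v_+$, Eq. (29) becomes

$$
P\simeq\frac{q^2}{6\pi}\Big[\mathsf a_3^2+\Big(1+\frac{\alpha B}{12\pi B_c}\Big)(\mathsf a_1^2+\mathsf a_2^2)\Big]. \tag{32}
$$

A weak parallel electric field produces mixing through $\tilde g$. In the variables $E,B$, the chain rule gives $\tilde g=(B\mathfrak L_E+E\mathfrak L_B)/(E^2+B^2)-\mathfrak L_{EB}$. Expand $\mathfrak L=\mathfrak L_0(B)+E^2\mathfrak L_2(B)+\dots$, where

$$
\mathfrak L_0=\frac{\alpha B^2}{2\pi}\int_0^\infty\frac{d\tau}{\tau^3}e^{-\tau B_c/B}\Big(1+\frac{\tau^2}3-\tau\coth\tau\Big),\qquad
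\mathfrak L_2=\frac{\alpha}{6\pi}\int_0^\infty\frac{d\tau}{\tau}e^{-\tau B_c/B}(\tau\coth\tau-1).
$$

To first order in $E$, we have $\tilde g=(E/B)(\mathfrak L_0'/B+2\mathfrak L_2-2B\mathfrak L_2')$. Differentiating at fixed $\tau/B$ yields

$$
\tilde g=-\frac{\alpha}{2\pi}\frac EB\int_0^\infty\frac{d\tau}{\tau}e^{-\tau B_c/B}\left[\frac{\coth\tau}{\tau}-\frac{1+2\tau^2/3}{\sinh^2\tau}\right]. \tag{33}
$$

The integral converges at $B=\infty$, so $\tilde g$ falls as $E/B$. This differs from the large-field estimate $\tilde g\propto E/B_c$ in Sec. 4 of Ref. [6]. The leading term $\mathfrak L\propto E^2B$ cancels between $\mathfrak G\mathfrak L_{\mathfrak{GG}}$ and $2\mathfrak F\mathfrak L_{\mathfrak{FG}}$. The same cancellation follows from the asymptotic forms in Appendix B of that paper.

## 6 Conclusions

We have extended the static, first-order magnetic response of Ref. [6] to arbitrarily moving charges and to all orders in the nonlinearity, for every constant background obeying (5). The potential (18) is algebraic in the data at two retarded points. For axial motion its magnetoelectric part is the exact two-monopole field (20). The reaction force is given by Eqs. (26)–(28), and the radiated power by Eq. (29).

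The results concern the linearized local theory. They do not describe the region near the charge where its own field is nonlinear, nor, in QED, frequencies at which dispersion matters. Above the Cherenkov threshold the Green function (11) remains valid, but Eqs. (18) and (26) do not apply as written.

## Appendix A: Field identities

Equations (2), (3) and $T^2=w^2\eta$ are polynomial in $F$, so it suffices to check them for $w>0$ in the parallel frame.

Split $\eta=\eta_\parallel+\eta_\perp$ into its $(t,x^3)$ and transverse parts. Then $T=w(\eta_\parallel-\eta_\perp)$ and $2w=E^2+B^2$. With the covectors $k^*_\parallel=(-k^3,0,0,k^0)$ and $k^*_\perp=(0,k^2,-k^1,0)$, we have

$$
kF=Ek^*_\parallel+Bk^*_\perp,\qquad k\tilde F=Bk^*_\parallel-Ek^*_\perp .
$$

Equation (2) follows from $k^*_\parallel\cdot l^*_\parallel=-k_\parallel\cdot l_\parallel$ and $k^*_\perp\cdot l^*_\perp=k_\perp\cdot l_\perp$. Equation (3) follows from

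$$
k^*_\parallel\otimes k^*_\parallel=k_\parallel\otimes k_\parallel-k_\parallel^2\eta_\parallel,\qquad k^*_\perp\otimes k^*_\perp=k_\perp^2\eta_\perp-k_\perp\otimes k_\perp .
$$

All products here are Minkowski products.

For the mode parameters, use the orthonormal basis $(E,B)/\sqrt{2w}$, $(B,-E)/\sqrt{2w}$ in the space of the index $I$. In this basis $c^+=(\cos\chi,\sin\chi)$ and $N=\mathrm{diag}(-w,w)$. The matrix $2w\mathfrak L''$ has off-diagonal entry $\tilde g$ and diagonal entries $\kappa_E=\sum\mathfrak L_{IJ}E^IE^J$ and $\kappa_B=\sum\mathfrak L_{IJ}B^IB^J$. Hence

$$
2w\Lambda=\frac1{\mathcal D}\begin{pmatrix}\epsilon\kappa_E-\frac12(\kappa_E\kappa_B-\tilde g^2)&\epsilon\tilde g\\ \epsilon\tilde g&\epsilon\kappa_B+\frac12(\kappa_E\kappa_B-\tilde g^2)\end{pmatrix},
$$

with $\mathcal D=(\epsilon+\kappa_E/2)(\epsilon-\kappa_B/2)+\tilde g^2/4$. The off-diagonal entry gives Eq. (7).

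## Appendix B: Angular integrals

Let $w>0$ and consider one mode in the parallel frame, omitting the label $\pm$. Choose

$$
K=(\cosh\xi_1,\;v^{-1}\cos\xi_2,\;v^{-1}\sin\xi_2,\;\sinh\xi_1).
$$

Then $d\Omega=d^2\xi/(1-\lambda w)$ and $T(K,K)=2w/(1-\lambda w)$. Moreover,

$$
(KY)\cdot y=-\sqrt{2w}\,(\cos\chi\,\partial_{\xi_1}-\sin\chi\,\partial_{\xi_2})(K\cdot y).
$$

With $\zeta=e^{\xi_1+i\xi_2}$, the contribution of the mode to $\mathcal M(y,y)$ is therefore

$$
\tfrac12\mathcal I+\tfrac12\operatorname{Re}\big(e^{-2i\chi}\mathcal J\big),\qquad \mathcal I=\int|\nabla_\xi h_y|^2d^2\xi,\qquad\mathcal J=\int(2\zeta\partial_\zeta h_y)^2d^2\xi .
$$

Parametrize $u\propto(\cosh\vartheta,\beta\cos\varphi,\beta\sin\varphi,\sinh\vartheta)$, put $b=\beta/v<1$, and write $\delta$ for $\delta_y$.

**The integral $\mathcal I$.** After the rescaling $\mathbf x_\perp\to\mathbf x_\perp/v$, the $\xi_i$ are conformal coordinates on the ordinary celestial sphere. The Dirichlet integral $\mathcal I$ is conformally invariant, so it can be computed in the rest frame of the rescaled $u$. There $h_y=y^0-\hat{\mathbf k}\cdot\mathbf y$ and $\mathcal I=8\pi\mathbf y^2/3$. In general,

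$$
\frac{3\mathcal I}{8\pi}=\frac{g(u,y)^2-g(u,u)g(y,y)}{g(u,u)^2}=\frac{\delta b^2}{(1-b^2)^2}+\frac{\delta\vartheta^2+b^2\delta\varphi^2}{1-b^2}. \tag{B1}
$$

**The integral $\mathcal J$.** Up to a factor independent of $\zeta$,

$$
|\zeta|U=p+r\zeta,\qquad p=e^{\vartheta}-be^{i\varphi}\bar\zeta,\qquad r=e^{-\vartheta}\bar\zeta-be^{-i\varphi}.
$$

Since $h_y=\delta\ln U$,

$$
\mathcal J=4\int d^2\zeta\;\frac{(p\,\delta r-r\,\delta p)^2}{\bar\zeta}\,\frac{\zeta}{(p+r\zeta)^4}.
$$

By symmetry we may evaluate this at $\vartheta=\varphi=0$. Then $p\ne0$ for $|\zeta|\le1$, and $r\neq0$ for $|\zeta|\ge1$. In these two regions the last factor is the $\zeta$-derivative of, respectively,

$$
\frac{\zeta^2(3p+r\zeta)}{6p^2(p+r\zeta)^3}\qquad\text{and}\qquad-\frac{p+3r\zeta}{6r^2(p+r\zeta)^3}.
$$

Their difference is $1/(6p^2r^2)$. Apply Stokes' theorem in each region. The boundary terms at $0$ and $\infty$ vanish, leaving an average over the unit circle:

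$$
\mathcal J=\frac{2\pi}{3}\Big\langle\big(\delta\ln(r/p)\big)^2\Big\rangle .
$$

Put $Z=\delta\vartheta-i\,\delta\varphi$. On the circle,

$$
\delta\ln\frac rp=-2\,\delta\vartheta-(bZ+\delta b)\sum_{n\ge1}b^{n-1}\bar\zeta^{-n}-(bZ-\delta b)\sum_{n\ge1}b^{n-1}\bar\zeta^{\,n}.
$$

The constant term of its square gives

$$
\frac{3\mathcal J}{8\pi}=\delta\vartheta^2+\frac{b^2Z^2-\delta b^2}{2(1-b^2)}. \tag{B2}
$$

**Sum over modes.** The terms (B1) give the first line of Eq. (28). In (B2) the term $\delta\vartheta^2$ cancels between the modes, since $e^{-2i\chi_-}=-e^{-2i\chi_+}$.

Take $u=(1,\beta,0,0)$ and, modulo $u$, $y=(0,\delta\beta,\beta\,\delta\varphi,\delta\vartheta)$. Then $g_\pm(u,u)=(1+w\lambda_\pm)(v_\pm^2-\beta^2)$. The remaining contribution to $3\mathcal M/4\pi$ is

$$
\frac{w(\lambda_+-\lambda_-)}{g_+(u,u)\,g_-(u,u)}\operatorname{Re}\big[e^{-2i\chi}(\beta^2Z^2-\delta\beta^2)\big].
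$$

On the other hand,

$$
uY^\pm\!\cdot y=\sqrt{2w}\,(\cos\chi_\pm\,\delta\vartheta-\beta^2\sin\chi_\pm\,\delta\varphi),\qquad \mathfrak F_+=-w\cos2\chi,
$$

$$
(u\cdot y)^2-u^2y^2=\delta\beta^2+(1-\beta^2)(\delta\vartheta^2+\beta^2\delta\varphi^2).
$$

The numerator in the second line of Eq. (28) thus equals $2w\operatorname{Re}[e^{-2i\chi}(\beta^2Z^2-\delta\beta^2)]$. This proves Eq. (28) for $w>0$.

A null $Y^+$ is a limit of non-null bivectors at fixed $\lambda_\pm$. By Eq. (22), $X_y$ stays uniformly bounded in this limit. Dominated convergence in Eq. (25) then extends Eq. (28) to $w=0$.

**The power.** Equations (B1) and (B2) give the components of one mode in the coordinates $(b,\vartheta,\varphi)$. In units of $4\pi/3$,

$$
\mathcal M_{bb}=\gamma^4-\tfrac12C\gamma^2,\qquad\mathcal M_{\varphi\varphi}=b^2\gamma^2(1-\tfrac12C),
$$

$$
\mathcal M_{\vartheta\vartheta}=\gamma^2+\tfrac12C(1+\gamma^2),\qquad\mathcal M_{\vartheta\varphi}=-\tfrac12Sb^2\gamma^2 .
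$$

With $s=t$ and $\vartheta=0$, Eq. (27) gives for this mode

$$
\begin{aligned}
\mathcal P_0={}&\big(\mathcal M_{bb}+\tfrac14b\mathcal M_{bb}'\big)\dot b^2+\big(\tfrac34b\mathcal M'_{\varphi\varphi}-\tfrac12b^2\mathcal M_{bb}\big)\dot\varphi^2\\
&+\big(\mathcal M_{\vartheta\vartheta}+\tfrac34b\mathcal M'_{\vartheta\vartheta}-\tfrac12b^2\mathcal M_{bb}\big)\dot\vartheta^2+\big(\mathcal M_{\vartheta\varphi}+\tfrac32b\mathcal M'_{\vartheta\varphi}\big)\dot\vartheta\dot\varphi ,
\end{aligned}
$$

where the prime denotes $d/db$. Substituting $\dot b=\mathsf a_1/v$, $b\dot\varphi=\mathsf a_2/v$ and $\dot\vartheta=\mathsf a_3$ yields Eq. (29).

## References

1. I. A. Batalin and A. E. Shabad, Sov. Phys. JETP **33**, 483 (1971).
2. W. Heisenberg and H. Euler, Z. Phys. **98**, 714 (1936).
3. G. Boillat, J. Math. Phys. **11**, 941 (1970); J. Plebański, *Lectures on Non-Linear Electrodynamics* (NORDITA, 1970).
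4. A. E. Shabad and V. V. Usov, *Real and virtual photons in an external constant electromagnetic field of most general form*, arXiv:1002.1813.
5. T. C. Adorno, D. M. Gitman and A. E. Shabad, *Coulomb field in a constant electromagnetic background*, arXiv:1604.01266.
6. T. C. Adorno, D. M. Gitman and A. E. Shabad, *Magnetic response from constant backgrounds to Coulomb sources*, arXiv:1710.00138.
7. T. C. Adorno, D. M. Gitman and A. E. Shabad, *Singular electromagnetic fields in nonlinear electrodynamics with a constant background field*, arXiv:2311.16785.
8. M. J. Neves, *Aspects of the quantization of non-linear electrodynamics in an uniform magnetic background*, arXiv:2608.00758.
9. A. J. Macleod, A. Noble and D. A. Jaroszynski, *Cherenkov radiation from the quantum vacuum*, arXiv:1810.05027; I. I. Artemenko, E. N. Nerush and I. Yu. Kostyukov, *Quasiclassical approach to synergic synchrotron-Cherenkov radiation in polarized vacuum*, arXiv:2004.12007.
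10. W. S. Weiglhofer, Int. J. Electron. **77**, 105 (1994); F. Olyslager and I. V. Lindell, *Closed-form Green's dyadics for a class of media with axial bi-anisotropy*, IEEE Trans. Antennas Propag. **46** (1998).
11. A. Lakhtakia, V. K. Varadan and V. V. Varadan, Appl. Opt. **28**, 1049 (1989).
12. N. Ortner and P. Wagner, Z. Angew. Math. Mech. **84**, 314 (2004).
13. P. C. Clemmow, Proc. IEE **110**, 101 (1963).
14. *Radiation reaction in a Lorentz-violating electrodynamics*, arXiv:1707.09522.
15. E. T. Whittaker, Proc. London Math. Soc. (2) **1**, 367 (1904).
16. P. A. M. Dirac, Proc. R. Soc. Lond. A **167**, 148 (1938).
17. A. A. Sokolov and I. M. Ternov, *Radiation from Relativistic Electrons* (AIP, 1986).
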